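\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\tilde\beta}
\newcommand{\bh}{\hat\beta_{OLS}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\pto}{\stackrel{P}{\rightarrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark.} }

\begin{document}

\title{Sharp Conditions for the Asymptotic Normality of\\ Sampling Estimators in Randomized Numerical Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A least-squares problem with $n$ observations and $p$ predictors can be solved approximately by sampling and reweighting $r$ rows. Inference from the resulting estimator rests on normal approximations whose range of validity has not been identified. In this article, we study that range for arbitrary fixed designs. When the target is the model parameter and $p$ is fixed, we give necessary and sufficient conditions for the normal limit of Ma et al.\ (2020). When $p$ diverges, we show that, under a variance condition that is automatic for uniform sampling, normality reduces to a Lindeberg condition down to the exact coupon-collector threshold. For leverage sampling this threshold is $r/p-\log p\to\infty$. When the target is the full sample estimate, we prove a normal limit around a deterministic center as soon as $r$ exceeds a constant multiple of $p\log p$. The center can be replaced by the full sample estimate when $r\gg p^2$ for approximate leverage sampling, and when $r\gg p^{4/3}$ for exact leverage sampling. Both exponents are optimal.
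\end{abstract}

\noindent{\it Keywords:} least squares, randomized numerical linear algebra, leverage scores, asymptotic distribution, diverging dimension, inversion bias

\section{Introduction}

Row sampling is a basic tool of Randomized Numerical Linear Algebra (RandNLA). We study its distributional behavior in the linear model
\begin{equation}\label{model}
Y=X\beta_0+\varepsilon .
\end{equation}
Here $X\in\mathbb R^{n\times p}$ is a fixed matrix of full column rank with rows $x_i^T$. The errors $\varepsilon_i$ are i.i.d., with mean $0$, variance $\sigma^2\in(0,\infty)$, and a law that does not depend on $n$. The ordinary least squares (OLS) estimator $\bh=(X^TX)^{-1}X^TY$ is approximated in two steps.
\begin{itemize}
\item \textbf{Step 1: Sampling.} Make $r$ independent draws from $\{1,\dots,n\}$ with fixed probabilities $\pi_i>0$. Let $K_i$ be the number of times that $i$ is drawn.
\item \textbf{Step 2: Estimation.} With $\omega_i=1/(r\pi_i)$, $W_i=\omega_iK_i$ and $W=\mathrm{diag}(W_i)$, compute
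\[
\bt=(X^TWX)^{-1}X^TWY .
\]
If $X^TWX$ is singular, take the solution of minimum norm.
\end{itemize}
Standard choices are uniform sampling (UNIF) and leverage sampling (BLEV). The latter uses $\pi_i=h_i/p$, where $h_i=x_i^T(X^TX)^{-1}x_i$ \citep{DMM06,MMY15}.

\citet{Ma20} stated normal limits for $\bt$ in two settings, and used the limiting variances to design sampling probabilities. For the target $\beta_0$ and diverging $p$, their conditions make $\max_ih_i/(r\min_i\pi_i)$ polynomially small in $n$. For the target $\bh$, they keep both $n$ and $p$ fixed. Yet sampling is most useful when $p$ is large and $r$ is not much larger than $p$.

Two difficulties arise in that regime. First, near $r=p\log p$ the matrix $X^TWX$ need not approximate $X^TX$ in spectral norm, so the usual expansion of its inverse is unavailable. Second, with $Y$ fixed, the terms beyond the linear one are not small. They carry a bias that can be much larger than the standard error, and their fluctuations must be separated from that bias.

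\subsection{Main Results and Contributions}

Our conditions are expressed through
\[
\rho=\max_i\frac{h_i}{p\pi_i}\ge1,\qquad \theta=\max_i h_i\omega_i=\frac{\rho p}{r},\qquad \chi^2=\sum_i\frac{(h_i/p)^2}{\pi_i}-1\le\rho-1 .
\]
For BLEV, $\rho=1$ and $\chi^2=0$.

\paragraph{Data are a random sample.}
For fixed $p$, we characterize the normal limit with the variance of \citet{Ma20}, assuming only that $r\to\infty$ and that the sampled Gram matrix is consistent (Theorem~\ref{thm1}). Two conditions appear. Neither follows from the hypotheses of their Theorem~1, which therefore needs to be amended (Examples 2 and 3). For diverging $p$, we replace their polynomial rate by $1/\theta-\log p\to\infty$ (Theorem~\ref{thm2} and Proposition~\ref{prop1}). This cannot be improved, even in its second-order term (Example 1). For designs with bounded fourth moments, $\theta\to0$ is enough, and this is optimal too (Proposition~\ref{prop2}).

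\paragraph{Data are given and fixed.}
We let $n$ and $p$ diverge and prove a normal limit around a deterministic center $\bh+b$ whenever $\theta\log(2p)$ is below an absolute constant (Theorem~\ref{thm3}). We then determine when $b$ can be ignored (Corollary~\ref{cor1}). Table~\ref{tab} collects the sample sizes.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccc}
\hline\hline
Center & Design & Sample size & Optimality\\ \hline
$\beta_0$ & arbitrary & $r/(\rho p)-\log p\to\infty$ & Example 1\\
$\beta_0$ & bounded fourth moments & $r\gg\rho p$ & Proposition~\ref{prop2}\\
$\bh+b$ & arbitrary & $r\ge C\rho p\log(2p)$ & up to $C$, Example 1\\
$\bh$ & arbitrary & $r\gg\rho p^{4/3}+\chi^2p^2$ & Examples 4 and 5\\ \hline
\end{tabular}
\caption{Sample sizes that give a normal limit, under the Lindeberg and variance conditions of Section~\ref{sec3}. Optimality is shown for bounded $\rho$.}
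\label{tab}
\end{table}

\subsection{Related Work}

The closest work is \citet{Ma20}; we refer throughout to its arXiv version of February 2020. Normal limits conditional on the data, for fixed $p$, were also obtained by \citet{Zhu15} and, for uniform sampling and several random projections, by \citet{WZD24}. For $p$ proportional to $n$, \citet{DL19} computed limiting risks, and \citet{LDD26} proved normal limits for uniformly subsampled ridge regression with random predictors. These do not cover unregularized importance sampling from an arbitrary design of growing dimension.

The bias caused by inverting a sampled Gram matrix was studied by \citet{DLDM21} and \citet{Niu25}. Let $e=Y-X\bh$. \citet{Niu26} showed that approximate leverage sampling can bias the fitted values by order $\theta\|e\|$. They also observed that exact leverage sampling cancels this term, and bounded what remains by $\theta^{3/2}\|e\|$ up to logarithms. Their results concern the first two moments. Ours give the limiting distribution, and show that its center is displaced by $O(\theta^2\|e\|)$ under BLEV, an order that is attained.

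With $Y$ fixed, $\bh$ is a projection parameter in a misspecified regression. In that literature, normal limits for OLS are known for $p=o(r^{1/2})$ up to logarithms \citep{KRW20}. Bias-corrected estimators reach $p=o(r^{2/3})$ \citep{CKR23} and nearly linear dimension \citep{CK26}. These results assume moment conditions on the predictors, and the last two change the estimator. We analyze $\bt$ itself.

Several of our tools are borrowed. Asking for normality under every error law follows \citet{Huber73}. Replacing multinomial counts by Poisson counts follows \citet{Morris75} and \citet{Ma20}, and leave-one-out arguments are standard in the work on inversion bias. Creation and annihilation operators were recently used for matrix concentration by \citet{BKNPW26}. Expanding an inverse while removing the mean after each multiplication is a Schur complement device from the theory of random operators; see \citet{Bourgain18}. The main new estimate is Lemma~\ref{key}, which bounds each term of that expansion in every direction, with no factor of $p$.

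\subsection{Outline}

Section~\ref{sec2} fixes notation. Section~\ref{sec3} states the limit theorems. Section~\ref{sec4} gives examples showing that their conditions are needed, and Section~\ref{sec5} lists what remains open. The proofs are in the Appendix.

\section{Contrasts and Variances: Technical Definitions}\label{sec2}

All quantities except the error law may depend on $n$, and limits are taken as $n\to\infty$. The norm $\|\cdot\|$ is Euclidean or spectral, and $C$ denotes an absolute constant. Replacing $X$ by $X(X^TX)^{-1/2}$ and $\beta$ by $(X^TX)^{1/2}\beta$ preserves leverage scores and standardized errors. \emph{We therefore assume that $X^TX=I$.} Then $h_i=\|x_i\|^2$, and we write $S=X^TWX$.

A \emph{contrast} is a deterministic unit vector $a=a_n\in\mathbb R^p$. Put $c_i=x_i^Ta$ and
\[
\Sigma_0=\sum_i(1+\omega_i)x_ix_i^T,\qquad s^2=a^T\Sigma_0a,\qquad \tau=\sum_ic_i^2h_i\omega_i .
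\]
The matrix $\sigma^2\Sigma_0$ is the asymptotic variance proposed by \citet{Ma20}. Row $i$ contributes the fraction $\nu_i=c_i^2(1+\omega_i)/s^2$ of $s^2$. When it is drawn, its standardized effect is of order $d_i=|c_i|(1+\omega_i)/s$. The relevant Lindeberg condition is
\begin{equation}\label{L}
\sum_i\nu_i\one\{d_i>t\}\to0\quad\text{for every }t>0. \tag{L}
\end{equation}

For fixed $Y$, let $e=Y-X\bh$. For $b\in\mathbb R^p$ define
\[
e_i(b)=e_i-x_i^Tb,\qquad V(b)=\sum_i\omega_ie_i(b)^2x_ix_i^T,\qquad s_b^2=a^TV(b)a .
\]
The matrix $V=V(0)$ is the matrix $\Sigma_c$ of \citet{Ma20}. The corresponding Lindeberg condition is
\begin{equation}\label{Lb}
s_b^{-2}\sum_i\omega_ic_i^2e_i(b)^2\,\one\{\omega_i|c_ie_i(b)|>ts_b\}\to0\quad\text{for every }t>0. \tag{L$_b$}
\end{equation}

\section{Asymptotic Distribution of Sampling Estimators}\label{sec3}

\subsection{Unconditional Inference: The Model Parameter}

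Here both the errors and the draws are random, and they are independent. Let $J_i=\omega_i\Sigma_0^{-1/2}x_ix_i^T\Sigma_0^{1/2}$. The following theorem is proved in Appendix~\ref{app1}.

\begin{thm}[\textbf{Unconditional inference, fixed $p$}]\label{thm1}
Let $p$ be fixed, $r\to\infty$ and $S\pto I$. Then
\begin{equation}\label{clt1}
(\sigma^2\Sigma_0)^{-1/2}(\bt-\beta_0)\dto N(0,I_p)
\end{equation}
holds for every error law if and only if both of the following hold.
\begin{itemize}
\item \textit{(A1)[Lindeberg condition].} Every sequence of contrasts satisfies \eqref{L}.
\item \textit{(A2)[Interaction condition].} $\sum_ir\pi_i\min(1,\|J_i\|^2)\to0$ and $\sum_{i:\|J_i\|>1}r\pi_iJ_i\to0$.
\end{itemize}
The two conditions are already necessary if \eqref{clt1} holds for normal errors and for one non-normal law.
\end{thm}

\rmk The standing assumptions hold if $\theta\to0$, since $r\ge p/\theta$ and $\E\|S-I\|_F^2\le p\theta$. Condition (A2) is equivalent to $\Sigma_0^{-1/2}S\Sigma_0^{1/2}\pto I$. It prevents the error in a poorly estimated direction from leaking into a well estimated one, and it is automatic when $\Sigma_0$ has bounded condition number.

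\paragraph{Diverging number of predictors.}
The next theorem is proved in Appendix~\ref{app2}.

\begin{thm}[\textbf{Unconditional inference, arbitrary $p$}]\label{thm2}
There is an absolute constant $\kappa_0>0$ with the following property. Let $\mathcal E=\{\lambda_{\min}(S)\ge e^{-\kappa_0/\theta}\}$ and $R=a^T(\bt-\beta_0)-\sum_ic_iW_i\varepsilon_i$. If $\theta\le\kappa_0$, then
\begin{equation}\label{rem2}
\E[R^2\one_{\mathcal E}]\le C\sigma^2\left(\|\Sigma_0\|\tau+\theta^2s^2\right).
\end{equation}
Suppose that the following conditions hold.
\begin{itemize}
\item \textit{(B1)[Sampling condition].} $\theta\to0$ and $P(\mathcal E)\to1$.
\item \textit{(B2)[Variance condition].} $\|\Sigma_0\|\tau=o(s^2)$.
\end{itemize}
Then \eqref{L} implies
\begin{equation}\label{clt2}
\frac{a^T(\bt-\beta_0)}{\sigma s}\dto N(0,1).
\end{equation}
If the error law is not normal, then \eqref{L} is also necessary for \eqref{clt2}.
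\end{thm}

Condition (B1) allows the smallest eigenvalue of $S$ to be exponentially small in $1/\theta$. This is what makes the exact threshold accessible.

\begin{prop}\label{prop1}
Condition (B1) holds in each of the following cases:
\begin{itemize}
\item[(a)] $1/\theta-\log p\to\infty$;
\item[(b)] $\theta\to0$ and $\sup_{\|w\|=1}\sum_i(x_i^Tw)^4/\pi_i=O(1)$.
\end{itemize}
\end{prop}

\rmk We have $\tau\le\min(\theta,s^2\max_ih_i)$. Hence (B2) holds for every contrast if the condition number of $\Sigma_0$ is $o(1/\theta)$, or if $\|\Sigma_0\|\max_ih_i\to0$. The hypotheses of Theorem~2 of \citet{Ma20} give $(1+\max_i\omega_i)\max_ih_i=O(n^{-\epsilon})$ for some $\epsilon>0$, so they imply both (B1) and (B2). Example 2 shows that $o$ cannot be replaced by $O$ in (B2).

\rmk For UNIF, (B2) follows from $\theta\to0$, and $d_i^2\le h_i+\theta$. Thus \eqref{clt2} holds for every design, contrast and error law as soon as
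\[
\max_ih_i\to0\qquad\text{and}\qquad \frac{r}{n\max_ih_i}-\log p\to\infty .
\]

The next proposition shows that, for UNIF with $r=o(n)$, no design at all permits the variance $\Sigma_0$ beyond the range $p=o(r)$. Both propositions are proved in Appendix~\ref{app3}.

\begin{prop}\label{prop2}
Consider UNIF with normal errors. Suppose that $r\to\infty$, $r/n\to0$, and $S$ is invertible with probability tending to one. If \eqref{clt2} holds for every sequence of contrasts, then $p/r\to0$.
\end{prop}

\subsection{Conditional Inference: The Full Sample OLS Estimate}

Now $X$ and $Y$ are arbitrary and fixed for each $n$, and Model~\eqref{model} is not assumed. Define
\[
b_1=-\sum_ih_i\omega_ie_ix_i,\qquad M=\sum_ih_i\omega_ix_ix_i^T ,
\]
so that $\|M\|\le\theta$. The following theorem is proved in Appendix~\ref{app4}.

\begin{thm}[\textbf{Conditional inference, arbitrary $p$}]\label{thm3}
There is an absolute constant $\kappa_1>0$ with the following property. Suppose that
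\begin{itemize}
\item \textit{(C1)[Sampling condition].} $\theta\log(2p)\le\kappa_1$.
\end{itemize}
Then $\mathcal E'=\{\lambda_{\min}(S)\ge1/2\}$ has probability at least $1-e^{-1/(10\theta)}$, and there is a deterministic $b\in\mathbb R^p$ such that, for every contrast,
\begin{equation}\label{rem3}
a^T(\bt-\bh-b)=\sum_i(W_i-1)c_ie_i(b)+R',\qquad \E[R'^2\one_{\mathcal E'}]\le C\theta\|V(b)\| .
\end{equation}
This vector satisfies
\begin{equation}\label{bias}
\|b\|^2\le4\theta\,\tr V(b),\qquad \|(I-M)b-b_1\|^2\le C\theta^3\,\tr V(b).
\end{equation}
Suppose in addition that $s_b>0$ and
\begin{itemize}
\item \textit{(C2)[Variance condition].} $\theta\|V(b)\|=o(s_b^2)$.
\end{itemize}
Then $a^T(\bt-\bh-b)/s_b\dto N(0,1)$ if and only if \eqref{Lb} holds.
\end{thm}

\rmk The vector $b$ solves the linear system \eqref{fix} below. The variance is computed from the residuals at the shifted center. If $p\theta^2\to0$, or in case (b) of Proposition~\ref{prop1}, then $\|V(b)-V\|\le o(1)\|V\|$ by \eqref{bias} and \eqref{tri}.

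\rmk Under BLEV, $h_i\omega_i=\theta$ for every $i$, so $b_1=0$ because $X^Te=0$. Since $\tr V(b)\le\theta(\|e\|^2+\|b\|^2)$, the second bound in \eqref{bias} gives $\|b\|\le C\theta^2\|e\|$.

\paragraph{Centering at $\bh$.}
The next result, proved in Appendix~\ref{app5}, says when the limit for fixed $n$ and $p$ remains valid in growing dimension.

\begin{cor}\label{cor1}
Suppose that $p\theta^3\to0$ and that $V$ is positive definite with bounded condition number. Then
\begin{equation}\label{clt3}
\frac{a^T(\bt-\bh)}{\sqrt{a^TVa}}\dto N(0,1)\quad\text{for every sequence of contrasts}
\end{equation}
if and only if $\|b_1\|^2=o(\|V\|)$ and every sequence of contrasts satisfies \eqref{Lb} with $b=0$. Moreover,
\begin{equation}\label{chi}
\|b_1\|^2\le\frac{p^2\chi^2}{r}\|V\| .
\end{equation}
\end{cor}

\rmk Thus $r\gg\rho p^{4/3}+\chi^2p^2$ removes the bias. The criteria of \citet{Ma20} do not see $b_1$. In growing dimension, probabilities with a smaller asymptotic variance than BLEV may therefore need a much larger sample before their normal approximation is correctly centered.

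\section{Examples}\label{sec4}

Conditions of \citet{Ma20} are checked for the rescaled design $\sqrt nX$.

\medskip\noindent\textbf{Example 1: The coupon-collector threshold.}
Take a one-way layout with $p\to\infty$ groups of equal size. UNIF and BLEV coincide, and $\theta=p/r$. Suppose that $r\le p(\log p+x)$ for a fixed $x$. By \citet{ER61}, some group is missed with probability at least $1-\exp(-e^{-x})-o(1)$. The sample then carries no information on the coefficient of that group. Take $a=p^{-1/2}(1,\dots,1)^T$ and $\beta_0=t_n(1,\dots,1)^T$. Each missed group adds $-t_n/\sqrt p$ to the error, and the rest of the error does not depend on $t_n$. If $t_n$ grows fast enough, the left side of \eqref{clt2} is not tight. Hence Proposition~\ref{prop1}(a) is optimal.

\medskip\noindent\textbf{Example 2: A non-normal limit for BLEV with $p=2$.}
Let $n=r^2$ with $r$ even, and let the errors be normal. Take $r$ rows equal to $r^{-1/2}(1,\pm2^{-1/2})$, half with each sign, and $n-r$ rows equal to $(0,(2(n-r))^{-1/2})$. Then $\theta=2/r$, and $\Sigma_0$ is diagonal with entries $7/3$ and $(2+o(1))r$. Also $\max_id_i=O(r^{-1/2})$ uniformly over contrasts, so (A1) holds.

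The entry $S_{12}$ is asymptotically normal with variance $2/(3r)$. Hence $\tilde S=\Sigma_0^{-1/2}S\Sigma_0^{1/2}$ converges in law to a unit upper triangular matrix with off-diagonal entry $\sqrt{4/7}\,G$, where $G\sim N(0,1)$. In the notation of Appendix~\ref{app1}, $\tilde T\pto I$ by Lemma~\ref{lind}. So, given the draws, the first standardized coordinate is centered normal with a variance that converges in law to $1+4G^2/7$. Its limit is a non-normal scale mixture.

For this coordinate, $\|\Sigma_0\|\tau/s^2\to12/7$. The hypotheses of Theorem~1 of \citet{Ma20} hold, with $\alpha=1/2$ and $\gamma_0=1$ in their notation.

\medskip\noindent\textbf{Example 3: Failure of the Lindeberg condition.}
Let $p=1$, $x_i=n^{-1/2}$ and $r=\lceil n^{7/8}\rceil$. Give $\lceil n^{1/2}\rceil$ rows probability $n^{-7/4}$ each, and divide the remaining probability equally. The rare rows contribute order $n^{3/8}$ to $s^2$, and the others contribute order $n^{1/8}$. With probability $1-O(n^{-3/8})$ no rare row is drawn. Hence $(\bt-\beta_0)/s\pto0$. The hypotheses of Theorem~1 of \citet{Ma20} hold again, with $\alpha=1/8$ and $\gamma_0=7/4$, and now the rescaled rows are bounded.

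\medskip
In the last two examples, each triple $(x_i,e_i,\pi_i)$ may be replaced by $k$ copies of $(x_i/\sqrt k,e_i/\sqrt k,\pi_i/k)$. This leaves the law of $\bt-\bh$ unchanged, so $n$ can be as large as desired.

\medskip\noindent\textbf{Example 4: The term $\chi^2p^2$.}
For each coordinate, take two rows equal to $2^{-1/2}$ times the corresponding basis vector. Give them residuals $\pm1$ and probabilities $(1\pm\epsilon)/(2p)$, where $0<\epsilon\le1/2$. Then
\[
\chi^2=\frac{\epsilon^2}{1-\epsilon^2},\qquad V=\frac{2p}{r(1-\epsilon^2)}I,\qquad b_1=\frac{\sqrt2\,p\epsilon}{r(1-\epsilon^2)}(1,\dots,1)^T ,
\]
so equality holds in \eqref{chi}. When $r\gg p^{4/3}$, the Lindeberg conditions hold, and \eqref{clt3} holds if and only if $r\gg\chi^2p^2$.

\medskip\noindent\textbf{Example 5: The exponent $4/3$.}
Let $f_\pm=(1,\pm1)^T/\sqrt2$. Let $X$ be block diagonal with $p/2$ identical $6\times2$ blocks, whose rows are $3^{-1/2}$ times
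\[
(1,0),\quad(1,0),\quad(0,1),\quad(0,1),\quad f_+^T,\quad f_-^T .
\]
In each block, take the residuals $1,1,1,1,-2\sqrt2,0$. All leverage scores equal $1/3$, so UNIF and BLEV coincide. Each block of $V$ is $\theta(2I+8f_+f_+^T)$, which has condition number $5$. The Lindeberg conditions hold when $\theta\to0$. Let $a$ be the unit vector proportional to $(f_+^T,\dots,f_+^T)^T$. If $p\to\infty$ and $p^4/r^3\to\gamma\in(0,\infty)$, then
\begin{equation}\label{ex5}
\frac{a^T(\bt-\bh)}{\sqrt{a^TVa}}\dto N\left(-\sqrt{\gamma/270},\,1\right).
\end{equation}
The calculation is in Appendix~\ref{app5}. It also shows that $\|b\|$ is of order $\theta^2\|e\|$ here.

\section{Conclusion}\label{sec5}

For inference on $\beta_0$, the normal approximation is valid, under Lindeberg and variance conditions, at every sample size that guarantees a sample of full rank for all designs. For inference on $\bh$, normality sets in at the same order of sample size. Correct centering takes longer: it needs $r\gg p^{4/3}$ under exact leverage sampling and, in general, $r\gg p^2$ under approximate leverage sampling.

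Three questions remain. We have not determined the best constant in (C1), and in particular we do not know whether Theorem~\ref{thm3} holds under (B1). For diverging $p$, Condition (B2) cannot be dropped, but it is not necessary in every instance, and we have no full analogue of Theorem~\ref{thm1}. Finally, $b$ depends on the full data. Turning Theorem~\ref{thm3} into confidence intervals throughout its range requires estimating $b$ from the sample.

\begin{thebibliography}{99}\small
\bibitem[Bandeira et~al.(2026)]{BKNPW26} Bandeira, A.~S., D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang (2026). Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
\bibitem[Bourgain(2018)]{Bourgain18} Bourgain, J. (2018). On a homogenization problem. \emph{Journal of Statistical Physics} 172, 314--320.
\bibitem[Chang and Kuchibhotla(2026)]{CK26} Chang, W. and A.~K. Kuchibhotla (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
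\bibitem[Chang et~al.(2023)]{CKR23} Chang, W., A.~K. Kuchibhotla, and A.~Rinaldo (2023). Inference for projection parameters in linear regression: beyond $d=o(n^{1/2})$. arXiv:2307.00795.
\bibitem[Derezi\'nski et~al.(2021)]{DLDM21} Derezi\'nski, M., Z.~Liao, E.~Dobriban, and M.~W. Mahoney (2021). Sparse sketches with small inversion bias. In \emph{Conference on Learning Theory}. arXiv:2011.10695.
\bibitem[Dobriban and Liu(2019)]{DL19} Dobriban, E. and S.~Liu (2019). Asymptotics for sketching in least squares regression. arXiv:1810.06089.
\bibitem[Drineas et~al.(2006)]{DMM06} Drineas, P., M.~W. Mahoney, and S.~Muthukrishnan (2006). Sampling algorithms for $\ell_2$ regression and applications. In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 1127--1136.
\bibitem[Erd\H{o}s and R\'enyi(1961)]{ER61} Erd\H{o}s, P. and A.~R\'enyi (1961). On a classical problem of probability theory. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 6, 215--220.
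\bibitem[Huber(1973)]{Huber73} Huber, P.~J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Annals of Statistics} 1, 799--821.
\bibitem[Kuchibhotla et~al.(2020)]{KRW20} Kuchibhotla, A.~K., A.~Rinaldo, and L.~Wasserman (2020). Berry--Esseen bounds for projection parameters and partial correlations with increasing dimension. arXiv:2007.09751.
\bibitem[Lam et~al.(2026)]{LDD26} Lam, T., N.~D\"ornemann, and H.~Dette (2026). Central limit theorems for high-dimensional ridge regression under uniform subsampling. arXiv:2610.38763.
\bibitem[Last and Penrose(2011)]{LP11} Last, G. and M.~D. Penrose (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probability Theory and Related Fields} 150, 663--690.
\bibitem[Ma et~al.(2015)]{MMY15} Ma, P., M.~W. Mahoney, and B.~Yu (2015). A statistical perspective on algorithmic leveraging. \emph{Journal of Machine Learning Research} 16, 861--911.
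\bibitem[Ma et~al.(2020)]{Ma20} Ma, P., X.~Zhang, X.~Xing, J.~Ma, and M.~W. Mahoney (2020). Asymptotic analysis of sampling estimators for randomized numerical linear algebra algorithms. arXiv:2002.10526.
\bibitem[Morris(1975)]{Morris75} Morris, C. (1975). Central limit theorems for multinomial sums. \emph{Annals of Statistics} 3, 165--188.
\bibitem[Niu et~al.(2026)]{Niu26} Niu, C., S.~Garg, M.~Derezi\'nski, and Z.~Liao (2026). Debiasing random oblique projections for subsampled OLS and fast CUR in high dimensions. arXiv:2605.24955.
\bibitem[Niu et~al.(2025)]{Niu25} Niu, C., Z.~Liao, Z.~Ling, and M.~W. Mahoney (2025). Fundamental bias in inverting random sampling matrices with application to sub-sampled Newton. arXiv:2502.13583.
\bibitem[Oliveira(2016)]{Oliveira16} Oliveira, R.~I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probability Theory and Related Fields} 166, 1175--1194.
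\bibitem[Tropp(2012)]{Tropp12} Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12, 389--434.
\bibitem[Wang et~al.(2024)]{WZD24} Wang, L., Z.~Zhang, and E.~Dobriban (2024). Inference in randomized least squares and PCA via normality of quadratic forms. arXiv:2404.00912.
\bibitem[Zhu et~al.(2015)]{Zhu15} Zhu, R., P.~Ma, M.~W. Mahoney, and B.~Yu (2015). Optimal subsampling approaches for large sample linear regression. arXiv:1509.05111.
\end{thebibliography}

\appendix
\section{Proofs of the Main Results}

\subsection{Notation and Preliminary Lemmas}

Put $\lambda_i=r\pi_i$ and $v_i=\sqrt{\omega_i}\,x_i$. For a family $(f_i)$ indexed by the rows, write $\int f=\sum_i\lambda_if_i$, and write $\int^{(k)}$ for the corresponding sum over $k$ indices. Then
\[
\int vv^T=I,\qquad \|v_i\|^2\le\theta,\qquad Z:=S-I=\sum_i(K_i-\lambda_i)v_iv_i^T .
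\]
We regard $S$ and $Z$ as functions of $K=(K_1,\dots,K_n)$. The symbol $\E_k$ denotes expectation when $K$ is multinomial with $k$ draws, so that $\E=\E_r$. The symbols $\E_*$ and $\|\cdot\|_*$ denote the expectation and the $L^2$ norm when the $K_i$ are independent Poisson$(\lambda_i)$. Degrees of polynomials are total degrees in $K$. Note that
\begin{equation}\label{Za}
\|Za\|_*^2=\tau\le\theta .
\end{equation}

\medskip\noindent\textbf{Matrix Chernoff Inequality} \citep[Theorem 1.1]{Tropp12}.
The matrix $S$ is a sum of independent positive semidefinite matrices of norm at most $\theta$, and $\E S=I$. Hence, for $0<\delta<1$,
\begin{equation}\label{chernoff}
P(\lambda_{\min}(S)\le\delta)\le p\exp\{-(1-\delta+\delta\log\delta)/\theta\}.
\end{equation}

\medskip\noindent\textbf{Fock Space Isometry} \citep[Theorem 1.1]{LP11}.
Let $\iota_i$ be the $i$th basis vector of $\mathbb Z^n$. Put $D_if(K)=f(K+\iota_i)-f(K)$ and $D^k=D_{i_1}\cdots D_{i_k}$. Every polynomial $f$ satisfies
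\begin{equation}\label{fock}
\|f\|_*^2=\sum_{k\ge0}\frac1{k!}\int^{(k)}(\E_*D^kf)^2 .
\end{equation}
Let $t_k$ be the $k$th term of this sum. Applying \eqref{fock} to $D^kf$ shows that, if $f$ has degree at most $d$,
\begin{equation}\label{deriv}
\frac1{k!}\int^{(k)}\|D^kf\|_*^2=\sum_{l=k}^d\binom lk t_l\le\binom dk\|f\|_*^2 .
\end{equation}

\begin{lem}\label{mult}
If $m\theta\le1$ and $\Phi$ is an $\mathbb R^p$-valued polynomial of degree at most $m-1$, then $\|Z\Phi\|_*\le3\sqrt{m\theta}\,\|\Phi\|_*$.
\end{lem}

\begin{proof}
Let $A_i=\sqrt{\lambda_i}D_i$. It maps the orthonormal Charlier polynomial of degree $k$ in $K_i$ to $\sqrt k$ times the one of degree $k-1$. The three-term recurrence says that multiplication by $K_i-\lambda_i$ equals $\sqrt{\lambda_i}(A_i+A_i^*)+A_i^*A_i$. Thus $Z=\mathcal A+\mathcal A^*+\mathcal N$, where
\[
\mathcal A=\sum_ix_iv_i^TA_i,\qquad \mathcal N=\sum_iv_iv_i^TA_i^*A_i .
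\]
Let $\Psi$ have degree at most $m$. Since $\|X\|=1$,
\[
\|\mathcal A\Psi\|_*^2\le\sum_i\|v_i^TA_i\Psi\|_*^2=\langle\Psi,\mathcal N\Psi\rangle\le\theta\sum_i\|A_i\Psi\|_*^2\le m\theta\|\Psi\|_*^2 .
\]
The operator $\mathcal N$ is symmetric and preserves the space of such $\Psi$, so its norm there is at most $m\theta$. The vector $\mathcal A^*\Phi$ has degree at most $m$, so duality gives $\|\mathcal A^*\Phi\|_*\le\sqrt{m\theta}\|\Phi\|_*$. Add the three bounds.
\end{proof}

\begin{lem}\label{depois}
There is an absolute constant $C_1\ge1$ such that $\E_k\|\Phi\|^2\le C_1^d\|\Phi\|_*^2$ whenever $r\ge3$, $k\in\{r-2,r-1,r\}$, and $\Phi$ is a polynomial of degree at most $d$, with $d\ge1$.
\end{lem}

\begin{proof}
By the formula for multinomial factorial moments, $q(k)=\E_k\|\Phi\|^2$ is a polynomial in $k$ of degree at most $2d$. It is nonnegative at nonnegative integers, and $\|\Phi\|_*^2=\E q(N)$ with $N\sim\mathrm{Poisson}(r)$. By Stirling's formula, $P(N=l)\ge1/(C\sqrt r)$ for $r-2\le l\le r+\sqrt r$. The sum $Q$ of $q(l)$ over this range is therefore at most $C\sqrt r\,\|\Phi\|_*^2$.

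If $2d+1>\sqrt r$, use $q(k)\le Q$. Otherwise let $H=\lfloor\sqrt r/(2d+1)\rfloor$. Differences of $q$ of order $2d+1$ vanish, so
\[
q(k)\le\sum_{j=1}^{2d+1}\binom{2d+1}{j}q(k+jh),\qquad h=1,\dots,H .
\]
Summing over $h$ gives $Hq(k)\le2^{2d+1}Q$. Finally, $\sqrt r/H\le2(2d+1)$.
\end{proof}

\begin{lem}\label{lind}
Let $r\to\infty$ and $L=\sum_ic_iW_i\varepsilon_i/(\sigma s)$. Then \eqref{L} implies $L\dto N(0,1)$. The converse holds if the error law is not normal.
\end{lem}

\begin{proof}
Let $L'$ be the same sum computed from the first $N\sim\mathrm{Poisson}(r)$ terms of the same infinite sequence of draws. Given $N$, the change in $K_i$ is, up to sign, Binomial$(|N-r|,\pi_i)$. Its second moment is at most $\sqrt r\pi_i+r\pi_i^2$, so $\E(L-L')^2\le r^{-1/2}$. It suffices to treat $L'=\sum_iU_i$. The terms $U_i$ are independent and centered, with
\[
\E U_i^2=\nu_i,\qquad |U_i|=d_i\frac{K_i}{1+\lambda_i}\frac{|\varepsilon_i|}{\sigma}.
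\]

Reweight the laws of $K_i$ and $\varepsilon_i$ by their squares, obtaining independent $\hat K_i$ and $\hat\varepsilon$. Put $B_i=\hat K_i/(1+\lambda_i)$. The Lindeberg sum is
\[
\sum_i\E[U_i^2\one\{|U_i|>t\}]=\sum_i\nu_iP(d_iB_i|\hat\varepsilon|>t\sigma).
\]
The law of $\hat K_i$ is a mixture of those of $K_i+1$ and $K_i+2$. Hence $\E B_i\le2$, and Cantelli's inequality gives $P(B_i\ge1/2)\ge1/2$. Also $0<|\hat\varepsilon|<\infty$ almost surely. It follows that Lindeberg's condition is equivalent to \eqref{L}. This proves sufficiency and, by Feller's theorem, necessity when $\max_i\nu_i\to0$.

It remains to exclude the case in which $L'\dto N(0,1)$ and $\nu_{i_n}\to\nu>0$ along a subsequence. Pass to a further subsequence along which $\omega_{i_n}\to\omega\in[0,\infty]$ and the independent variables $U_{i_n}$ and $L'-U_{i_n}$ converge in law. By Cram\'er's decomposition theorem, both limits are normal, possibly degenerate. Their second moments are at most $\nu$ and $1-\nu$, and their variances sum to one. So the first limit is $N(0,\nu)$. But if $\omega>0$, that limit has an atom at zero, because $P(K_i=0)=e^{-1/\omega_i}$. If $\omega=0$, it is the law of $\pm\sqrt\nu\,\varepsilon_1/\sigma$, which is not normal. Either case is a contradiction.
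\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{app1}

Let $\zeta$ be the left side of \eqref{clt1}, and put
\[
\tilde S=\Sigma_0^{-1/2}S\Sigma_0^{1/2},\qquad \zeta_0=\sigma^{-1}\Sigma_0^{-1/2}X^TW\varepsilon,\qquad \tilde T=\Sigma_0^{-1/2}X^TW^2X\Sigma_0^{-1/2}.
\]
With probability tending to one, $S$ is invertible and $\zeta=\tilde S^{-1}\zeta_0$. Given the draws, $\zeta_0$ has covariance $\tilde T$.

We first check that (A2) is equivalent to $\tilde S\pto I$. The matrix $\tilde S$ is a sum of $r$ independent copies of a matrix $J$ that equals $J_i$ with probability $\pi_i$, and $r\E J=I$. Under the first part of (A2), truncation and Chebyshev's inequality give
\[
\tilde S-r\E[J\one\{\|J\|\le1\}]\pto0 .
\]
Given the first part, the second is thus equivalent to $\tilde S\pto I$. Conversely, suppose that $\tilde S\pto I$. Taking logarithms of characteristic functions gives $r\E(1-\cos\langle t,J\rangle)\to0$ locally uniformly in the matrix $t$. Integration over a ball yields the first part of (A2).

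Suppose that (A1) and (A2) hold. Lemma~\ref{lind} and the Cram\'er--Wold device give $\zeta_0\dto N(0,I)$, and \eqref{clt1} follows.

Now suppose that \eqref{clt1} holds for normal errors. Given the draws, $\zeta$ is then $N(0,\Gamma)$ with $\Gamma=\tilde S^{-1}\tilde T\tilde S^{-T}$. The continuity theorem for Laplace transforms gives $w^T\Gamma w\pto\|w\|^2$ for each $w$, so $\Gamma\pto I$. Therefore
\[
\det\tilde T=(\det S)^2\det\Gamma\pto1 ,
\]
and $\tr\tilde T\ge p-o_P(1)$ by the arithmetic--geometric mean inequality. On the other hand, $\E\,\tr\tilde T\le p$, because $\E W_i^2\le1+\omega_i$. As $\tr\tilde T$ is nonnegative, these two facts force $\tr\tilde T\pto p$. From $\tilde S\Gamma\tilde S^T=\tilde T$ we get $\|\tilde S\|_F^2\pto p$, and so
\[
\|\tilde S-I\|_F^2=\|\tilde S\|_F^2-2\,\tr S+p\pto0 .
\]
This proves (A2).

Finally, if \eqref{clt1} also holds for a non-normal law, then $\zeta_0=\tilde S\zeta\dto N(0,I)$ under that law. By compactness of the unit sphere, $w_n^T\zeta_0\dto N(0,1)$ for all unit vectors $w_n$. Take $w_n=\Sigma_0^{1/2}a/s$ and apply Lemma~\ref{lind} to obtain (A1). \qed

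\subsection{Proof of Theorem~\ref{thm2}}\label{app2}

\subsubsection{Preliminary Material}

For $A\succeq0$ and $\delta>0$, let $A_\delta$ be obtained by raising every eigenvalue of $A$ below $\delta$ to $\delta$. The next lemma lets us remove a sampled row even when its removal makes $S$ singular.

\begin{lem}\label{loo}
Let $A\succeq0$ and $A+yy^T\succeq\delta I$. Let $\Pi$ be the spectral projection of $A$ for $[0,\delta)$, and put $\phi=A_\delta^{-1}(I-A)a$. Then
\[
|y^T((A+yy^T)^{-1}-I)a|\le|y^T(I-\Pi)\phi|+|y^T\Pi\phi|+|y^Ta|\,y^TA_\delta^{-1}y .
\]
\end{lem}

\begin{proof}
We may assume that $A$ is invertible, by replacing it with $A+tI$ and letting $t\downarrow0$. With $\ell=y^TA^{-1}y$, the Sherman--Morrison formula gives
\[
y^T((A+yy^T)^{-1}-I)a=\frac{y^TA^{-1}(I-A)a-(y^Ta)\,y^TA^{-1}y}{1+\ell}.
\]
The range of $\Pi$ contains no nonzero vector orthogonal to $y$, so $\Pi$ has rank at most one. If $\Pi=ww^T$ and $Aw=\epsilon w$, then $\epsilon(1+\ell)\ge\epsilon+(w^Ty)^2\ge\delta$. In all cases, therefore,
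\[
\frac{A^{-1}}{1+\ell}=t_1(I-\Pi)A_\delta^{-1}+t_2\Pi A_\delta^{-1}\qquad\text{for some }t_1,t_2\in[0,1].
\]
Substitute this in both terms.
\end{proof}

\begin{lem}\label{inv}
There is an absolute constant $\kappa_0>0$ such that, for $\theta\le\kappa_0$, $\delta=e^{-\kappa_0/\theta}$, $k\in\{r-1,r-2\}$ and every $w\in\mathbb R^p$,
\[
\E_k\|S_\delta^{-1}(I-S)w\|^2\le C\|Zw\|_*^2,\qquad \E_k\|S_\delta^{-1}w\|^2\le C\|w\|^2 .
\]
\end{lem}

\begin{proof}
Let $\kappa=1/(36eC_1)$, $\kappa_0=\kappa/2$ and $m=\lfloor\kappa/\theta\rfloor\ge2$. Note that $\delta\le1/e$ and $r\ge1/\theta\ge3$. Considering $x\ge1/2$ and $0\le x<1/2$ separately, we find that $f(x)=|1-x|/\max(x,\delta)$ satisfies
\[
f(x)^2\le4(1-x)^2+\delta^{-2}4^m(1-x)^{2m},\qquad 1/\max(x,\delta)\le2+2f(x).
\]
Lemmas~\ref{mult} and~\ref{depois} give $\E_k\|Z^mw\|^2\le C_1^m(9m\theta)^{m-1}\|Zw\|_*^2$. Hence
\[
\E_k\|f(S)w\|^2\le4C_1\left(1+\delta^{-2}e^{-(m-1)}\right)\|Zw\|_*^2\le4C_1(1+e^2)\|Zw\|_*^2 .
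\]
This is the first bound. The second follows from it and \eqref{Za}.
\end{proof}

\subsubsection{Main Part of the Proof}

On $\mathcal E$ we have $R=a^T(S^{-1}-I)X^TW\varepsilon$. Define $F_i(K)=(x_i^T(S^{-1}-I)a)^2$ on $\mathcal E$ and $F_i(K)=0$ elsewhere. Write $K_i^2=K_i+K_i(K_i-1)$ and use the multinomial probabilities to get
\[
\E[R^2\one_{\mathcal E}]=\sigma^2\sum_i\omega_i^2\E[K_i^2F_i(K)]\le\sigma^2\sum_i\left\{\omega_i\E_{r-1}F_i(K+\iota_i)+\E_{r-2}F_i(K+2\iota_i)\right\}.
\]
For $j=1,2$, apply Lemma~\ref{loo} with $A=S(K)$, $y=\sqrt j\,v_i$ and $\delta=e^{-\kappa_0/\theta}$. Dividing by $\sqrt{j\omega_i}$ and squaring,
\[
F_i(K+j\iota_i)\le3(x_i^T(I-\Pi)\phi)^2+3(x_i^T\Pi\phi)^2+12c_i^2\theta\|S_\delta^{-1}v_i\|^2 .
\]
Here $\Pi$ and $\phi=S_\delta^{-1}(I-S)a$ do not depend on $i$. Summed over $i$ with weights $1+\omega_i$, the first two terms give at most $3\|\Sigma_0\|\|\phi\|^2$. By Lemma~\ref{inv} and \eqref{Za}, the expectation of this is at most $C\|\Sigma_0\|\tau$. By Lemma~\ref{inv} again, the last term contributes at most $C\theta^2s^2$. This proves \eqref{rem2}.

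Under (B1) and (B2), we conclude that $R=o_P(s)$. Since $r\ge1/\theta\to\infty$, Lemma~\ref{lind} completes the proof. \qed

\subsection{Proofs of Propositions~\ref{prop1} and~\ref{prop2}}\label{app3}

\begin{proof}[Proof of Proposition~\ref{prop1}]
In case (a), $\theta\to0$. For $\delta=e^{-\kappa_0/\theta}$ we have $(\delta-\delta\log\delta)/\theta\to0$. So \eqref{chernoff} gives $P(\mathcal E^c)\le(1+o(1))pe^{-1/\theta}\to0$.

In case (b) we use Theorem~1.1 of \citet{Oliveira16}. It concerns $r$ i.i.d.\ vectors in $\mathbb R^p$ with identity second moment matrix, whose unit marginals have fourth moments at most $B$. With probability at least $1-t$, their empirical second moment matrix has smallest eigenvalue at least $1-C\sqrt{B(p+2\log(2/t))/r}$. Apply this to the sampled vectors $x_i/\sqrt{\pi_i}$ with $t=e^{-\sqrt r}$, and use $p/r\le\theta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
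Let $\omega=n/r\to\infty$. As in Appendix~\ref{app1}, \eqref{clt2} with normal errors implies
\[
a^TS^{-1}X^TW^2XS^{-1}a/(1+\omega)\pto1 .
\]
Since $W^2\succeq\omega W$, we get $a^TS^{-1}a\le1+o_P(1)$, and hence $a^TSa\ge1-o_P(1)$. As $\E a^TSa=1$, it follows that $a^TSa\pto1$. Therefore
\[
\left(a^T(S+I)^{-1}a-\tfrac12\right)^2\le a^T(S+S^{-1}-2I)a\pto0 .
\]
This holds for every sequence of contrasts, so $u:=\E\,\tr(S+I)^{-1}=p/2+o(p)$.

Let $S'$ omit the last draw, let $v$ be the corresponding $v_i$, and put $\ell=v^T(S'+I)^{-1}v$. By interlacing, $u\le r\E\ell\le u+1$. The Sherman--Morrison formula and Jensen's inequality give
\[
p-u=\E\,\tr\{S(S+I)^{-1}\}=r\,\E\frac{\ell}{1+\ell}\le\frac{u+1}{1+u/r}.
\]
If $p/r\ge\epsilon>0$ along a subsequence, then $p\to\infty$ along it. Dividing by $p$ gives $1/2\le1/(2+\epsilon)$ in the limit, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}\label{app4}

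\subsubsection{Preliminary Material}

Fix any $b\in\mathbb R^p$ and put $\eta_i=\sqrt{\omega_i}\,e_i(b)$. Then $\int\eta^2vv^T=V(b)$ and $\int\eta v=-b$. Define
\[
\xi_0=\sum_i(K_i-\lambda_i)\eta_iv_i=X^TWe-Zb,\qquad \mu_m=\E_*[Z\xi_{m-1}],\qquad \xi_m=Z\xi_{m-1}-\mu_m\quad(m\ge1).
\]
Each $\xi_m$ is a polynomial of degree at most $m+1$ with $\E_*\xi_m=0$. Centering does not increase $\|\cdot\|_*$, and $a^T\mu_m=\E_*[(Za)^T\xi_{m-1}]$. So Lemma~\ref{mult} and \eqref{Za} give
\begin{equation}\label{mu}
\|\mu_m\|\le\sqrt\theta\,(3\sqrt{m\theta})^{m-1}\|\xi_0\|_*\quad(m\theta\le1),\qquad \|\xi_0\|_*^2=\tr V(b).
\end{equation}
The same argument bounds $\xi_m$ in terms of $\tr V(b)$, which is too large by a factor of up to $p$ for a single contrast. The next lemma removes that factor.

\begin{lem}\label{key}
If $m\ge1$ and $m\theta\le1$, then every contrast satisfies
\[
\|a^T\xi_m\|_*\le(32\sqrt{m\theta})^m\,\|V(b)\|^{1/2}.
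\]
\end{lem}

\begin{proof}
Put $q=4\sqrt{m\theta}$, $y=\|V(b)\|^{1/2}$ and $z_l=\sup_{\|a\|=1}\|a^T\xi_l\|_*$, so that $z_0=y$. Define
\[
\psi_{0,i}=\eta_i,\qquad \psi_{l,i}=v_i^T\xi_{l-1}\quad(l\ge1),\qquad f_{d,i}=v_i^T(Z+v_iv_i^T)^da .
\]

\emph{Step 1: An identity for differences.} Fix $k\ge1$ and indices $i_1,\dots,i_k$. For $T\subseteq\{1,\dots,k\}$, a subscript $T$ denotes evaluation at $K+\sum_{j\in T}\iota_{i_j}$. The differences $\Delta_l=(\xi_l)_T-\xi_l$ satisfy
\[
\Delta_0=\sum_{j\in T}v_{i_j}\psi_{0,i_j},\qquad \Delta_l=Z_T\Delta_{l-1}+\sum_{j\in T}v_{i_j}\psi_{l,i_j}.
\]
Hence $\Delta_l=\sum_{j\in T}\sum_{d=0}^l(Z_T)^dv_{i_j}\psi_{l-d,i_j}$. Multiply by $(-1)^{k-|T|}a^T$ and sum over $T$ to obtain
\begin{equation}\label{ident}
D^k(a^T\xi_l)=\sum_{d=0}^l\sum_{j=1}^k\psi_{l-d,i_j}\Big(\prod_{j'\ne j}D_{i_{j'}}\Big)f_{d,i_j}.
\end{equation}
No difference operator acts on the factors $\psi$.

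\emph{Step 2: Separating the factors.} Insert \eqref{ident} in \eqref{fock}, where the term $k=0$ vanishes. Bound the expectation of each product by Cauchy--Schwarz. Then apply Minkowski's inequality to the sums over $d$ and $j$; by symmetry, the sum over $j$ costs a factor $k$. This gives
\[
\|a^T\xi_l\|_*\le\sum_{d=0}^l\Big\{\sum_{k\ge1}\frac{k^2}{k!}\sum_i\lambda_i\|\psi_{l-d,i}\|_*^2\int^{(k-1)}\|D^{k-1}f_{d,i}\|_*^2\Big\}^{1/2}.
\]
Since $f_{d,i}$ has degree at most $d$, we may use \eqref{deriv} and $\sum_kk\binom d{k-1}\le(d+1)2^d$ to get
\begin{equation}\label{step2}
\|a^T\xi_l\|_*\le\sum_{d=0}^l\sqrt{(d+1)2^d}\,\Big\{\sum_i\lambda_i\|\psi_{l-d,i}\|_*^2\|f_{d,i}\|_*^2\Big\}^{1/2}.
\end{equation}

\emph{Step 3: Bounding $f_{d,i}$.} Let $d\le m$. Telescoping gives
\[
f_{d,i}=v_i^TZ^da+\sum_{t=0}^{d-1}v_i^T(Z+v_iv_i^T)^{d-1-t}v_i\,(v_i^TZ^ta).
\]
By Lemma~\ref{mult}, multiplication by $Z+v_iv_i^T$ has norm at most $3\sqrt{m\theta}+\theta\le q$ on polynomials of degree at most $m-1$. Also $\|v_i\|^2\le q$. Thus $\|f_{d,i}\|_*\le\sum_{t=0}^dq^{d-t}\|v_i^TZ^ta\|_*$. As $\|Z^ta\|_*\le q^t$, any deterministic weights $w_i\ge0$ satisfy
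\begin{equation}\label{step3}
\Big\{\sum_i\lambda_iw_i\|f_{d,i}\|_*^2\Big\}^{1/2}\le(d+1)q^d\,\Big\|\int w\,vv^T\Big\|^{1/2}.
\end{equation}

\emph{Step 4: The recursion.} For $w_i=\psi_{0,i}^2$, the last factor in \eqref{step3} equals $y$. For $w_i=\|\psi_{l,i}\|_*^2$ with $l\ge1$, we have $w_i\le\theta z_{l-1}^2$, so that factor is at most $\sqrt\theta\,z_{l-1}$. Combine \eqref{step2} and \eqref{step3}, using $(d+1)^{3/2}2^{d/2}\le4^d$ and $\sqrt\theta\le4q$. For $l\le m$ we find
\[
z_l\le(4q)^ly+\sum_{d=0}^{l-1}(4q)^{d+1}z_{l-d-1}.
\]
By induction, $z_l\le(8q)^ly$. Take $l=m$.
\end{proof}

\subsubsection{Main Part of the Proof}

Let $m_0=\lceil\log(2p)\rceil+2$ and $C_2=1024C_1^2$. Choose $\kappa_1\le1/20$ so small that (C1) implies $C_2(m_0+1)\theta\le e^{-2}$. By \eqref{chernoff}, $P(\mathcal E'^c)\le pe^{-0.15/\theta}\le e^{-1/(10\theta)}$.

\emph{Choice of the center.} The vectors $\mu_m=\mu_m(b)$ are affine in $b$. Their linear parts are obtained by starting the recursion from $-Zb$, and $\|Zb\|_*\le\sqrt\theta\|b\|$. By the argument for \eqref{mu}, the linear part of the right side of
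\begin{equation}\label{fix}
b=\sum_{m=1}^{m_0+1}(-1)^m\mu_m(b)
\end{equation}
has norm at most $2\theta<1$. So \eqref{fix} has a unique solution, which we fix from now on.

\emph{The expansion.} Let $\Xi=\sum_{m=0}^{m_0}(-1)^m\xi_m$. From $Z\xi_m=\xi_{m+1}+\mu_{m+1}$ and \eqref{fix},
\[
S\,\Xi=\xi_0-b+(-1)^{m_0}\xi_{m_0+1}.
\]
On $\mathcal E'$, the normal equations give $S(\bt-\bh-b)=X^TWe-Sb=\xi_0-b$. Hence
\[
\bt-\bh-b=\Xi-(-1)^{m_0}S^{-1}\xi_{m_0+1}.
\]
This is an identity in $K$, so it holds under multinomial sampling. The term $a^T\xi_0$ is the linear term in \eqref{rem3}.

By Lemmas~\ref{depois} and~\ref{key}, for $1\le m\le m_0+1$ and every unit vector $w$,
\[
\E(w^T\xi_m)^2\le(C_2m\theta)^m\|V(b)\|\le C_2m\,e^{-2(m-1)}\,\theta\|V(b)\| .
\]
Use this with $w=a$ for $m\le m_0$, and sum it over a basis for $m=m_0+1$. Since $\|S^{-1}\|\le2$ on $\mathcal E'$,
\[
\left(\E[R'^2\one_{\mathcal E'}]\right)^{1/2}\le\sqrt{C_2\theta\|V(b)\|}\Big\{\sum_{m\ge1}\sqrt m\,e^{-(m-1)}+2\sqrt{p(m_0+1)}\,e^{-m_0}\Big\}.
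\]
The expression in braces is bounded by an absolute constant. This proves \eqref{rem3}.

\emph{Size of the center.} The first bound in \eqref{bias} follows by summing \eqref{mu}, since $3\sqrt{m\theta}\le1/2$ for $m\le m_0+1$. In the same way,
\begin{equation}\label{tail}
\sum_{m=l}^{m_0+1}\|\mu_m\|\le C\theta^{l/2}\sqrt{\tr V(b)}\qquad(l=3,4).
\end{equation}
All cumulants of a Poisson variable equal its mean, so
\[
\mu_1=\int\|v\|^2\eta v=-b_1-Mb,\qquad \mu_2=\E_*[Z^2\xi_0]=\int\|v\|^4\eta v .
\]
By Cauchy--Schwarz, $\|\mu_2\|^2\le\int\|v\|^8\eta^2\le\theta^3\tr V(b)$. Now \eqref{fix} and \eqref{tail} give the second bound in \eqref{bias}.

\emph{The limit.} Under (C2) we have $\theta\to0$, so $r\to\infty$ and $R'=o_P(s_b)$. The variable $a^T\xi_0$ is the centered sum of $r$ i.i.d.\ terms, each equal to $\omega_ic_ie_i(b)$ with probability $\pi_i$. Each term has mean $-a^Tb/r$ and second moment $s_b^2/r$. By \eqref{bias} and $p/r\le\theta$,
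\[
\|b\|^2/r\le4\theta^2\|V(b)\|=o(s_b^2).
\]
The means therefore affect neither the asymptotic variance nor Lindeberg's condition. The Lindeberg--Feller theorem finishes the proof. \qed

\subsection{Proofs of Corollary~\ref{cor1} and Eqn.~(\ref{ex5})}\label{app5}

For every unit vector $w$, Minkowski's inequality gives
\begin{equation}\label{tri}
\left|\sqrt{w^TV(b)w}-\sqrt{w^TVw}\right|\le\Big\{\int(v^Tw)^2(v^Tb)^2\Big\}^{1/2}\le\sqrt\theta\,\|b\| .
\end{equation}
In case (b) of Proposition~\ref{prop1}, the middle term is also $O(\|b\|/\sqrt r)$. Write $y_0=\|V\|^{1/2}$ and $g=X^TWe$. The variable $a^Tg$ is a sum of $r$ centered i.i.d.\ terms and has variance $a^TVa$. Moreover $a^T\xi_0=a^Tg-a^TZb$, with $\E(a^TZb)^2\le\theta\|b\|^2$.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Since $p\theta^3\to0$, Condition (C1) holds eventually. By \eqref{bias} and \eqref{tri},
\[
\|b-b_1\|\le\theta\|b\|+C\sqrt{p\theta^3}\,(y_0+\sqrt\theta\|b\|).
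\]
So $\|b-b_1\|=o(y_0+\|b_1\|)$, and \eqref{rem3} becomes
\[
a^T(\bt-\bh)=a^Tg+a^Tb_1+o_P(y_0+\|b_1\|).
\]
If $\|b_1\|=o(y_0)$, the Lindeberg--Feller theorem shows that \eqref{clt3} is equivalent to the stated Lindeberg conditions.

Otherwise, $y_0/\|b_1\|$ is bounded along a subsequence. Take $a=b_1/\|b_1\|$. If \eqref{clt3} held, then $1+a^Tg/\|b_1\|$ would converge along a further subsequence to a centered, possibly degenerate, normal law. This is impossible, because that variable has mean one and bounded variance.

Finally, $X^Te=0$ allows us to write $w^Tb_1=-\sum_i(h_i\omega_i-p/r)e_i\,x_i^Tw$. By Cauchy--Schwarz,
\[
(w^Tb_1)^2\le w^TVw\sum_i\lambda_i(h_i\omega_i-p/r)^2=w^TVw\cdot p^2\chi^2/r .
\]
This proves \eqref{chi}.
\end{proof}

\begin{proof}[Proof of \eqref{ex5}]
Here $p\theta^3\to\gamma$, $b_1=0$, $M=\theta I$ and $y_0^2=a^TVa=10\theta$. By \eqref{bias} and \eqref{tri}, $\|b\|=O(y_0)$ and $\|V(b)\|\sim y_0^2$. Hence
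\[
a^T(\bt-\bh)=a^Tg+a^Tb+o_P(y_0),\qquad a^Tg/y_0\dto N(0,1).
\]
It remains to find $a^Tb$. Since $\|v_i\|^2=\theta$ and $\int\eta v=-b$, we have $\mu_1=-\theta b$ and $\mu_2=-\theta^2b$. By \eqref{fix} and \eqref{tail} with $l=4$, it follows that $b=-\mu_3+o(y_0)$.

Next, $\mu_3=\E_*[Z^3\xi_0]-M\mu_1$. The fourth moment is the sum of a fourth cumulant and three pairings, and one pairing cancels $M\mu_1$. This leaves
\[
\mu_3=\int\|v\|^6\eta v+\int(v^TMv)\eta v+\sum_{i,j}\omega_i\omega_j(x_i^Tx_j)^3e_i(b)\,x_j .
\]
The first two terms equal $-(\theta^3+\theta^2)b$. In the last term, $\omega_i=3\theta$, and rows in different blocks are orthogonal. Replacing $e_i(b)$ by $e_i$ therefore changes it by $O(\theta^2\|b\|)$.

Let $w_1,\dots,w_6$ be the unit vectors listed in Example 5. Direct calculation shows that $\sum_j(w_i^Tw_j)^3w_j$ equals $\frac52w_i$ for $i\le4$ and $2w_i$ for $i=5,6$. So
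\[
\sum_{i,j}e_i(w_i^Tw_j)^3w_j=5\sqrt2f_+-4\sqrt2f_+=\sqrt2f_+ .
\]
Each block of the last term is thus $9\theta^2\cdot3^{-7/2}\sqrt2f_+=\sqrt{2/27}\,\theta^2f_+$. There are $p/2$ blocks, so
\[
b=-\theta^2\sqrt{p/27}\;a+o(y_0).
\]
Dividing $a^Tb$ by $y_0=\sqrt{10\theta}$ gives \eqref{ex5}. Since $\|e\|^2=6p$, we also see that $\|b\|$ is of order $\theta^2\|e\|$.
\end{proof}

\end{document}
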